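\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sint}{\mathbin{\bullet}}
\DeclareMathOperator{\Var}{Var}

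\begin{document}

\title{Pathwise Stochastic Integrals\\ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in ZFC, a measurable version of the stochastic integral that is
valid simultaneously under an arbitrary family of probability measures. If the
integrator is a continuous semimartingale, this applies to every predictable
integrand without further assumptions. For a continuous local martingale, the
integral is the almost sure uniform limit of explicit Riemann sums. Jumps are
allowed if the compensator of the negative ones has an $L^{1+\eta}$ density with
respect to a common increasing process. The result is false for $\eta=0$: for
martingales that jump at rational times, the integral of the indicator of the
rationals has no Borel version.
\end{abstract}

\section{Introduction}

This article deals with the aggregation of stochastic integrals. Suppose that $X$
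is a semimartingale under every measure $P$ in a family $\cP$ and that $H$ is a
predictable integrand. Each $P$ determines the It\^o integral of $H$ up to a
$P$-nullset, and we ask for one process that is a version of all these integrals.
The question is nontrivial when $\cP$ is not dominated, as in models of volatility
uncertainty~\cite{DM} and second order backward equations~\cite{STZ12}. There the
integrands come from representation theorems and need not have regular paths.

If $H$ is the left limit of a c\`adl\`ag process, the answer is due to
Bichteler~\cite{Bi} and Karandikar~\cite{Ka}: Riemann sums along the
level-crossing times of $H$ converge almost surely under every $P$. A recent Borel
formulation is in~\cite{Zh}. The other constructions in ZFC that we know of
also require regular paths~\cite{Vo}, or take a closure of simple integrands in a
norm that is uniform over $\cP$ \cite{BKN,DM}, or impose a separability condition
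on $\cP$ \cite{STZ11}.

To our knowledge, the strongest result for arbitrary predictable integrands is the
theorem of Nutz~\cite{Nu}. It has two hypotheses. First, the characteristics of
$X$ must be absolutely continuous with respect to an increasing process that does
not depend on $P$. This yields pathwise approximations that converge in measure.
Second, their limit is identified by a medial limit. Medial limits exist under the
Continuum Hypothesis~\cite{Me}, but their existence cannot be proved in
ZFC~\cite{La}. The resulting integral is not explicit, and it is measurable only
after a universal completion. Convergence in measure alone cannot give more, since
by Blackwell's theorem~\cite{Bl} no Borel function identifies limits in
probability.

We remove both hypotheses, and the completion, for all continuous semimartingales
and for a large class with jumps (Theorem~\ref{th:main}). The additional
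information that we use is the quadratic variation of the approximation error,
which can be observed along the path. It allows us to replace the $n$-th
approximation, on successive time intervals, by later ones taken from short lists
that do not depend on $n$. A union bound over these lists then gives almost sure
estimates, however slowly the original sequence converges.

One would like to have the same result for all semimartingales. We prove that this
is impossible, even under the domination condition of~\cite{Nu} and for a
deterministic integrand (Theorem~\ref{th:noBorel}). The proof uses the finitely
additive probabilities of Purves and Sudderth~\cite{PS} to build a series that can
be grouped into martingales in two ways, with different sums. Finally, if medial
limits are admitted, the integral can be aggregated for every semimartingale, with
no domination condition (Remark~\ref{rk:end}).

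\section{Main Results}

We work in ZFC. Let $(\Omega,\cF)$ carry a right-continuous filtration
$(\cF_t)_{t\in[0,1]}$ and a family $\cP$ of probability measures. A set in $\cF$
is \emph{polar} if it is null under all $P\in\cP$. We assume that $\cF_0$ contains
the polar sets. Adding them does not enlarge $\cF$, and we take no completion. Let
$X$ be an adapted c\`adl\`ag process and $H$ a predictable process such that,
under each $P\in\cP$, $X$ is a semimartingale and $H$ is $X$-integrable.

We write $K\sint X$ for the It\^o integral under the measure at hand. An
\emph{aggregator} for $K$ is an adapted c\`adl\`ag process that equals $K\sint X$
$P$-a.s.\ for every $P\in\cP$. In particular, aggregators are $\cF$-measurable.
Let $(B^P,\langle X^c\rangle^P,\nu^P)$ be the characteristics of $X$ under
$P$~\cite{JS}. The domination condition of~\cite{Nu} asks for a predictable
c\`adl\`ag increasing process $A'$ with
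\begin{equation}\label{eq:dom}
  \Var(B^P)+\langle X^c\rangle^P+(x^2\wedge1)*\nu^P\ll A'
  \quad P\text{-a.s.\ for all }P\in\cP .
\end{equation}
Our condition concerns only the small negative jumps.

\begin{assumption}\label{ass}
There is an adapted c\`adl\`ag increasing process $A$, with $A_0=0$, such that for
each $P\in\cP$ we can find $\eta>0$ and a measurable process $a\ge0$ satisfying
\[
  \big((1+H^2)\,x^2\1_{\{-1\le x<0\}}\big)*\nu^P=\int a\,dA,
  \qquad \int_0^1a^{1+\eta}\,dA<\infty\quad P\text{-a.s.}
\]
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, and in particular whenever $X$ is continuous, $H$ has
an aggregator. Moreover:

(i) If \eqref{eq:dom} holds, each path of the aggregator is obtained by a fixed
rule from the corresponding paths of $H$, $X$, $A$ and $A'$.

(ii) If $X$ is a continuous local martingale under each $P\in\cP$, there are
predictable step processes $\hat H^n$, computed from the paths of $H$ and $X$
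alone, whose Riemann sums satisfy
\[
  \sup_{t\le1}\Big|\int_0^t\hat H^n\,dX-(H\sint X)_t\Big|\to0
  \quad P\text{-a.s.\ for all }P\in\cP .
\]
\end{theorem}

\begin{example}
If $X$ has no negative jumps, Assumption~\ref{ass} holds with $A=0$, whatever the
drift of $X$. It holds with $A_t=t$ if $H$ has bounded paths and
$\nu^P(dt,dx)=F^P_t(dx)\,dt$, where $t\mapsto\int(x^2\wedge1)\,F^P_t(dx)$ is
$P$-a.s.\ bounded. This covers L\'evy processes and L\'evy driven equations with
locally bounded coefficients. No uniformity in $P$ is needed.
\end{example}

The next theorem shows that we cannot take $\eta=0$.

\begin{theorem}\label{th:noBorel}
Let $X$ be the canonical process on $\Omega=D([0,1];\R)$. Let $\cP$ be the set of
laws under which $X$ is a square-integrable martingale that jumps only at rational
times and has $\langle X^c\rangle_t=t$. There is no Borel function
$I:\Omega\to\R$ such that
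\[
  I=\int_0^1\1_{\Q}(t)\,dX_t\quad P\text{-a.s.\ for all }P\in\cP .
\]
\end{theorem}

This family satisfies~\eqref{eq:dom}, and Assumption~\ref{ass} with $\eta=0$, for
the deterministic process $A_t=A'_t=t+\sum_i2^{-i}\1_{\{s_i\le t\}}$, where
$(s_i)$ enumerates $\Q\cap(0,1]$. Hence the completion in the theorem of~\cite{Nu}
cannot be removed in general.

The construction of~\cite{Nu}, like ours in~(i), uses the path of the dominating
process. In the presence of jumps, the paths of $H$ and $X$ alone do not determine
the integral.

\begin{example}\label{ex:two}
Let $N^k$, $k\ge1$, be independent Poisson processes of rate $4^k$ and let
$L^k=4^{-k}N^k$, so that $L^k_t\to t$ uniformly. Given the path of $N^k+N^{k+1}$,
its jumps belong to $N^k$ independently with probability $1/5$. Thus $L^k-L^{k+1}$
is conditionally a martingale. Set $H=\1_{\{\Delta X\neq0\}}$, where
\[
  X_t=\sum_{j\ge1}(L^{2j-1}_t-L^{2j}_t)
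     =L^1_t-\sum_{j\ge1}(L^{2j}_t-L^{2j+1}_t)-t .
\]
Enlarge the natural filtration of $(N^k)_k$ at time zero, either by all the paths
$N^{2j-1}+N^{2j}$, or by $N^1$ and all the paths $N^{2j}+N^{2j+1}$. In both cases
$X$ is a semimartingale and $H$ is predictable. The integral $(H\sint X)_t$ equals
$X_t$ in the first filtration and $X_t+t$ in the second. For nested filtrations,
this cannot happen with a bounded integrand; see~\cite{KR}.
\end{example}

\subsection{Approximating Sequence}

We begin with a one-sided exponential inequality of a familiar type
(compare~\cite{De}).

\begin{lemma}\label{le:exp}
Fix $P$. Let $Z=M+B$ be the canonical decomposition of a semimartingale with
bounded jumps and $Z_0=0$, and let $C$ be the compensator of
$\sum((\Delta Z)^-)^2$. Let $L$ be predictable with $|L|\le1$, and suppose that
$L\ge0$ or that $Z$ is continuous. For $\lambda,z>0$, with probability at least
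$1-e^{-z}$,
\[
  L\sint Z\le|L|\sint\Var(B)+\frac\lambda2\,L^2\sint([Z]+C)+\frac z\lambda
  \quad\text{on }[0,1].
\]
\end{lemma}

\begin{proof}
Let $U=\lambda L\sint Z-\frac{\lambda^2}2L^2\sint[Z]$. It\^o's formula gives
$de^U=e^{U_-}dR$, where
\[
  R=\lambda L\sint Z+\sum\psi(\lambda L\Delta Z),\qquad
  \psi(y)=e^{y-y^2/2}-1-y\le\tfrac12y^2\1_{\{y<0\}} .
\]
The process $\Gamma=\lambda|L|\sint\Var(B)+\frac{\lambda^2}2L^2\sint C$ is
predictable and increasing, and $R-\Gamma$ is a local supermartingale. Since
$de^{-\Gamma}\le-e^{-\Gamma}d\Gamma$, integration by parts shows that
$e^{U-\Gamma}$ is a positive local supermartingale starting at one. It exceeds
$e^z$ with probability at most $e^{-z}$.
\end{proof}

Let Assumption~\ref{ass} hold and put $G=1+|H|$. If $X$ is continuous, we take
$A=0$ and allow any predictable $G\ge1$ that is $X$-integrable under each $P$.
Suppose that $K,K^1,K^2,\dots$ are predictable, that each $K^n$ has an
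aggregator~$Y^n$, and that
\begin{equation}\label{eq:Kn}
  |K|\le G,\qquad |K^n-K|\le G,\qquad K^n\to K\quad\text{pointwise}.
\end{equation}
By~\cite{Bi,Ka}, the integral $X_-\sint X$, and hence $[X]$, can be defined path
by path without reference to $P$. We may therefore set
\[
  V=A+\int G^2\,d[X],\qquad
  \varphi^n=\sup_{m\ge n}\frac{|K^m-K|}G,\qquad
  V^n=\int(\varphi^n)^2\,dV,
\]
with $V:=0$ on the polar set where it is not a finite increasing path. Note that
$V^n$ decreases to zero on every path. For integers $i,l\ge0$, let
\[
  S_{i,l}=\inf\{t:V_t\ge l2^{-i}\},\qquad
  m_{i,l}=\max\{m\ge1:V^m_{S_{i,l}}\ge2^{-i}\}.
\]
Here $\inf\emptyset=\infty$, and $m_{i,l}=1$ if $S_{i,l}=\infty$ or if there is no
such $m$. The index $m_{i,l}$ is finite and known at the stopping time $S_{i,l}$.

For $0\le i\le n$, let $\sigma^n_i$ be the first of the times
$S_{i,0}\le S_{i,1}\le\cdots$ at which $V^n\ge2^{-i}$, or $\infty$ if there is
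none. If $\sigma^n_i=S_{i,l}<\infty$, put $m^n_i=m_{i,l}$. Then $m^n_i\ge n$,
although the indices $m_{i,l}$ do not depend on~$n$. Since $S_{i,l}=S_{i+1,2l}$,
we have $\sigma^n_n\le\dots\le\sigma^n_0$. Moreover,
\begin{equation}\label{eq:mass}
  V^n_t<2^{1-i}\quad\text{for }t<\sigma^n_i .
\end{equation}
Indeed, for $l=\lfloor2^iV_t\rfloor$ we have $S_{i,l}\le t$, so that
$V^n_{S_{i,l}}<2^{-i}$, while $V_t-V_{S_{i,l}}<2^{-i}$. We define
\[
  \hat K^n=K^{m^n_i}\ \text{ on }(\sigma^n_i,\sigma^n_{i-1}],\ 1\le i\le n,
  \qquad \hat K^n=K^n\ \text{ elsewhere}.
\]
Pasting the corresponding increments of the processes $Y^m$ gives an aggregator
$\hat Y^n$ for $\hat K^n$.

\begin{lemma}\label{le:key}
Suppose that $K^n\le K$ for all $n$, or that $X$ is continuous. Then
\[
  \liminf_n\hat Y^n=K\sint X\quad\text{on }[0,1],\quad
  P\text{-a.s.\ for all }P\in\cP,
\]
and $K$ has an aggregator. If $X$ is continuous, then $\hat Y^n\to K\sint X$
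uniformly, $P$-a.s.\ for all $P\in\cP$.
\end{lemma}

\begin{proof}
Fix $P$. As $|\hat K^n-K|\le\varphi^nG$, dominated convergence shows that a
subsequence of $\hat Y^n$ converges uniformly a.s.\ to $K\sint X$. Thus the
formula for the limit inferior follows once we show that
\begin{equation}\label{eq:onesided}
  \limsup_n\,\sup_{t\le1}\,(K\sint X-\hat Y^n)_t\le0\quad\text{a.s.}
\end{equation}

Let $Z=G\sint X$ and write $Z=Z'+F$, where $F$ is the sum of the jumps of $Z$ that
exceed one in modulus. Let $B$ and $C$ be associated with $Z'$ as in
Lemma~\ref{le:exp}, and put $\Xi=\Var(B)+\Var(F)$. We have $d[Z']\le dV$ and, since
$G\ge1$, also $dC\le2a\,dA$. For $|L|\le1$, H\"older's inequality yields
\[
  L^2\sint C\le2\|a\|\,(L^2\sint V)^{\theta},\qquad
  \theta=\frac\eta{1+\eta},\quad \|a\|=\|a\|_{L^{1+\eta}(dA)} .
\]
For $i\ge1$, let $\cL_i$ consist of the processes
\[
  \frac{K-K^i}G\qquad\text{and}\qquad
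  \1_{(S_{i,l},1]}\frac{K-K^{m_{i,l}}}G,\quad 0\le l\le4^i .
\]
Apply Lemma~\ref{le:exp} to $Z'$ and each $L\in\cL_i$, with $\lambda=i^3$ and
$z=2i$. Since $\sum_i(4^i+2)e^{-2i}<\infty$, there is a.s.\ a number $i_0$ such
that for all $i\ge i_0$, $L\in\cL_i$ and $t\le1$,
\begin{equation}\label{eq:list}
  (L^2\sint V)_t\le2^{2-i}\quad\Longrightarrow\quad
  (L\sint Z)_t\le(|L|\sint\Xi)_t+\delta_i .
\end{equation}
Here $\delta_i=i^3(2^{1-i}+\|a\|2^{(2-i)\theta})+2i^{-2}$ is a.s.\ summable.
Increasing $i_0$, we may assume that $V_1\le2^{i_0}$. Then $S_{i,l}=\infty$
whenever $i\ge i_0$ and $l>4^i$.

Let $j\ge i_0$ and take $n>j$ so large that $V^n_1<2^{-j}$. Then
$\sigma^n_j=\infty$, so $(0,1]$ is covered by $(0,\sigma^n_n]$ and the intervals
$(\sigma^n_i,\sigma^n_{i-1}]$ with $j<i\le n$. On the latter interval,
$(K-\hat K^n)/G$ agrees with some $L\in\cL_i$ that vanishes up to $\sigma^n_i$ and
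satisfies $|L|\le\varphi^n$. By~\eqref{eq:mass}, the premise of~\eqref{eq:list}
holds for $t<\sigma^n_{i-1}$. The same is true on $(0,\sigma^n_n)$ for the first
element of $\cL_n$.

It remains to bound the jumps at the endpoints. If $\sigma\le1$ is one of the
times $\sigma^n_i$, take the smallest such $i$. Then $i>j$ and
$\sigma<\sigma^n_{i-1}$, so~\eqref{eq:mass} gives
$|(K-\hat K^n)_\sigma\Delta X_\sigma|^2\le V^n_\sigma<2^{2-i}$. Adding all
contributions, we obtain
\[
  \sup_{t\le1}(K\sint X-\hat Y^n)_t
  \le(\varphi^n\sint\Xi)_1+\delta_n+\sum_{i>j}(\delta_i+2^{1-i/2}).
\]
Letting $n\to\infty$ and then $j\to\infty$ proves~\eqref{eq:onesided}. If $X$ is
continuous, \eqref{eq:onesided} also applies to $-K$ and $-K^n$, which lead to the
same times and indices. This gives uniform convergence.

Finally, let $Y=\liminf_n\hat Y^n$. The set where the restriction of $Y$ to the
rationals is unbounded or lacks a one-sided limit is measurable, by the upcrossing
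criterion, and hence polar. Put $Y=0$ on this set. Elsewhere, replace $Y_t$,
$t<1$, by its right limit along the rationals. The result is an aggregator.
\end{proof}

\subsection{Aggregation by Monotone Approximation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bounded predictable processes that have an aggregator form a vector space.
This space contains the elementary predictable processes. By Lemma~\ref{le:key}
and scaling, it is closed under bounded increasing limits. The monotone class
theorem shows that it contains every bounded predictable process. Applying
Lemma~\ref{le:key} to $H^\pm\wedge n\uparrow H^\pm$, we obtain an aggregator
for~$H$.

(i) All operations in Lemma~\ref{le:key} are performed path by path, so it
suffices to avoid the monotone class theorem. Let $K$ be one of the processes
$H^\pm\wedge k$. We may assume that $A'_t-t$ is increasing, and we set $A'_t=t$
and $K_t=0$ for $t<0$. Following~\cite{Nu}, consider the averages
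\[
  K^n_t=\frac1{A'_t-A'_{t-1/n}}\int_{(t-1/n,t]}K\,dA' .
\]
They are predictable, uniformly bounded, c\`adl\`ag and of finite variation. The
same holds for $\min_{n\le m\le n'}K^m$, so integration by parts gives a pathwise
aggregator for this minimum. Apply Lemma~\ref{le:key} as $n'\to\infty$, with a
change of sign, and again as $n\to\infty$. This yields an aggregator for
$\liminf_nK^n$. By Lebesgue's differentiation theorem, this process equals $K$
$dA'$-a.e. By~\eqref{eq:dom}, it has the same integrals as $K$.

(ii) We discard the polar set where $[X]$ is not continuous and increasing or
$\int_0^1H^2\,d[X]=\infty$. Let $T^n_l=\inf\{t:[X]_t\ge l2^{-n}\}$ and
\[
  H^n=\sum_{l\ge1}\Big(2^n\int_{T^n_{l-1}}^{T^n_l}H\,d[X]\Big)
      \1_{(T^n_l,T^n_{l+1}]} .
\]
In the time scale $[X]$, this is the average of $H$ over the dyadic interval that
precedes the current one. By Lebesgue's theorem, the predictable set $N$ where
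$H^n$ does not converge to $H$ is $d[X]$-null. By the Hardy--Littlewood maximal
inequality,
\[
  G=1+\big(|H|+\sup\nolimits_n|H^n|\big)\1_{N^c}
\]
satisfies $\int_0^1G^2\,d[X]<\infty$. Thus~\eqref{eq:Kn} holds for
$K^n=H^n\1_{N^c}$ and $K=H\1_{N^c}$, and we may take the Riemann sum of $H^n$ as
$Y^n$. Then $\hat Y^n$ is the Riemann sum of the step process $\hat H^n$ that is
pasted from the $H^m$ in the same way as $\hat K^n$ from the $K^m$.
Lemma~\ref{le:key} completes the proof.
\end{proof}

\subsection{A Finitely Additive Series}

We turn to Theorem~\ref{th:noBorel}. In this subsection we construct a finitely
additive random series of step paths whose terms alternate, approximately, between
$-D$ and $D$ for an increasing Lipschitz path $D$. In the next one we show that any
two consecutive terms can be simulated by a small martingale. The function $I$
would then have to return both the even and the odd limit of the partial sums.

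Let $\cC\subset\Omega$ be the set of step paths $c$ with $c(0)=0$ and finitely
many jumps, all at rational times. We write $\|c\|=\sum_s|\Delta c(s)|$ and say
that $c$ \emph{lives in} an interval if it jumps only there. Let $\cJ$ be the set
of martingale laws with finite support in $\cC$, and let $v(J)=E^J[c(1)^2]$. The
set $\cJ$ is a commutative semigroup under convolution, and $v$ is additive.

Any step path can be made into a martingale by a rare event.

\begin{lemma}\label{le:hedge}
For $c\in\cC$ and $\eps\in(0,1)$, there is a finitely supported law
$\kappa_\eps(c)$ on $\cC$ such that $J=(1-\eps)\delta_c+\eps\kappa_\eps(c)\in\cJ$,
and such that $\hat c\sim\kappa_\eps(c)$ jumps only where $c$ does and satisfies
\[
  \|\hat c\|\le2\|c\|/\eps,\qquad \eps E\|\hat c\|\le(1+\eps)\|c\|.
\]
In particular, $v(J)\le5\|c\|^2/\eps$.
\end{lemma}

\begin{proof}
We may assume that $c\ne0$. Let $\iota$ be a random time with
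$P[\iota=s]=\eps|\Delta c(s)|/\|c\|$ and $P[\iota=\infty]=1-\eps$. Follow $c$
strictly before $\iota$. On $\{\iota=s\}$, make the jump
$-\Delta c(s)P[\iota>s]/P[\iota=s]$ at time $s$ and then stop. This process is a
martingale, and the exceptional jump has size at most $\|c\|/\eps$. Its expected
variation is $2\sum_s|\Delta c(s)|P[\iota>s]\le2\|c\|$. Let $\kappa_\eps(c)$ be
its law given $\iota<\infty$.
\end{proof}

A \emph{mean} on a set is a finitely additive probability on all its subsets. The
means form a convex set that is compact in the weak$^*$ topology. We use ``a.s.''
for events of probability one, and call $f\ge0$ \emph{negligible} if $f\le\delta$
a.s.\ for each $\delta>0$. On a semigroup, means are multiplied by
\[
  (\mu\mu')(f)=\int\mu(dx)\int\mu'(dy)\,f(xy).
\]
This product is associative, affine in each factor, and continuous in the left
one. The order of integration matters, and ``drawing'' several variables always
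means integrating over them in the stated order, the first one outermost. Finite
averages commute with all these integrals.

Let $\cN$ be the set of means on $\cJ$ under which $v$ is negligible. It is a
compact convex semigroup with a unit. The following argument with minimal ideals
is standard; compare~\cite{HS}.

\begin{lemma}\label{le:p}
There exists $p\in\cN$ with $pqp=p$ for all $q\in\cN$. In particular, $pp=p$.
\end{lemma}

\begin{proof}
By Zorn's lemma, $\cN$ has a minimal nonempty closed convex left ideal $\cN_0$.
For $x\in\cN_0$, the continuous affine map $y\mapsto yx$ of $\cN_0$ into itself
has a fixed point. Its fixed points form a closed convex left ideal, so $yx=y$ for
all $x,y\in\cN_0$. Take any $p\in\cN_0$, and put $y=p$ and $x=qp$.
\end{proof}

We fix $p$. We regard $\cJ$ as a subset of the semigroup $\cC\times\cJ$, with
product $(c,J)(c',J')=(c+c',J*J')$ and unit $e$. For $k\ge1$, set
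\[
  \eps_k=2^{-k-2},\qquad \gamma_k=\prod_{i\ge k}(1-\eps_i),\qquad
  \beta_k=\prod_{i\ge k}(1+\eps_i)<2 .
\]
A \emph{window} is an interval $w=(s,t]\subset(0,1]$ with rational endpoints. Let
$\cK^0_{k,w}$ be the set of means on $\cC\times\cJ$ under which $c$ lives in $w$
a.s.\ and
\[
  v(J),\qquad (\|c\|-\beta_k|w|)^+,\qquad \big|c(1)-(-1)^k\gamma_k|w|\big|
\]
are negligible. This set is closed and contains a point mass. Note that
$\|c\|\le2|w|$ a.s.\ under its elements. For $r\in\cK^0_{k+1,w}$, let $\hat r$ be
the mean obtained by drawing $(c,J)\sim r$ and replacing $c$ by
$\hat c\sim\kappa_{\eps_k}(c)$.

Consider a family $\cK$ of nonempty closed sets $\cK_{k,w}\subset\cK^0_{k,w}$. A
\emph{plan} for $(k,w)$ is a tuple $(r_1,\dots,r_N)$ with $N\ge2$ and
$r_i\in\cK_{k+1,w_i}$, where $w_1,\dots,w_N$ is the partition of $w$ into equal
windows, from left to right. With a plan we associate the mean
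\[
  \Phi(r_1,\dots,r_N)=\prod_{i=1}^N p\,\big(\eps_k\,\hat r_i\,p+(1-\eps_k)\delta_e\big).
\]

\begin{lemma}\label{le:fix}
The family $\cK$ can be chosen such that every $r\in\cK_{k,w}$ is the limit of
$\Phi$ along an ultrafilter on the plans for $(k,w)$ along which $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\Psi(\cK)_{k,w}$ be the set of all such limits. It is nonempty and closed,
and $\Psi$ is monotone. We claim that $\Psi(\cK^0)\subset\cK^0$. Under
$\Phi(r_1,\dots,r_N)$, the function $v(J)$ is negligible and $c=\sum_ic_i$, where
$c_i$ lives in $w_i$. Lemma~\ref{le:hedge} gives $\|c_i\|\le4|w_i|/\eps_k$ a.s.\
and
\begin{align*}
  E\|c_i\|&\le(1+\eps_k)\beta_{k+1}|w_i|=\beta_k|w_i|,\\
  E\,c_i(1)&=-(1-\eps_k)(-1)^{k+1}\gamma_{k+1}|w_i|=(-1)^k\gamma_k|w_i| .
\end{align*}
Bounded functions of different $c_i$ are uncorrelated under the iterated integral.
Hence $\|c\|$ and $c(1)$ have variance at most $16/(N\eps_k^2)$, and Chebyshev's
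inequality proves the claim.

By compactness and Zorn's lemma, there is a minimal family $\cK\subset\cK^0$ of
nonempty closed sets with $\Psi(\cK)\subset\cK$. The family $\Psi(\cK)$ has the
same properties, so $\Psi(\cK)=\cK$.
\end{proof}

We fix such a family. A \emph{task} is a triple $\tau=(k,w,r)$ with
$r\in\cK_{k,w}$. For each task, choose an ultrafilter $u_\tau$ as in
Lemma~\ref{le:fix}. A \emph{move} is a triple $x=(c,J,\Lambda)$, where
$(c,J)\in\cC\times\cJ$ and $\Lambda=\Lambda(x)$ is a finite list of tasks. The
moves form a semigroup $\cZ$ under
\[
  (c,J,\Lambda)(c',J',\Lambda')=(c+c',\,J*J',\,\Lambda'\Lambda);
\]
note that lists are concatenated in reverse order. We identify $\cC\times\cJ$ with
the moves whose list is empty, and a task $\tau$ with $(0,\delta_0,(\tau))$. We
define means on $\cZ$ by
\begin{align*}
  T_\tau&=p\,\big(\eps_k\,\hat r\,p+(1-\eps_k)\delta_\tau\big)
     &&\text{for }\tau=(k+1,w,r),\\
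  R_\tau&=p\,\big(\lim\nolimits_{u_\tau}T_{\tau_1}\cdots T_{\tau_N}\big)\,p
     &&\text{for }\tau=(k,w,r),\text{ with }\tau_i=(k+1,w_i,r_i),\\
  Q_\Lambda&=p\,R_{\tau^1}\cdots R_{\tau^m}
     &&\text{for }\Lambda=(\tau^1,\dots,\tau^m).
\end{align*}
Thus a task is split into many subtasks. A fraction $\eps_k$ of them produce their
rare event now, and the others are put on the list for the next move. By
Lemma~\ref{le:fix}, the $(c,J)$-marginal of $R_{(k,w,r)}$ is $prp$. By
Lemma~\ref{le:p}, $Q_\emptyset=p$, $Q_{(\tau)}=R_\tau$, and
\begin{equation}\label{eq:absorb}
  Q_{\Lambda\Lambda'}=Q_\Lambda Q_{\Lambda'},\qquad
  pq\,Q_\Lambda=Q_\Lambda=Q_\Lambda\,qp\quad\text{for all }q\in\cN .
\end{equation}

Let $\Lambda_0$ consist of one task of the form $(1,(0,1],r)$. We generate a
\emph{play} $(x_k)_{k\ge1}$ by drawing $x_k=(c_k,J_k,\Lambda_k)$ from
$Q_{\Lambda_{k-1}}$. Give $\cZ$ the discrete topology and $\cZ^{\mathbb N}$ the
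product topology. We use the theorem of Purves and Sudderth~\cite{PS}, which holds
for any set $\cZ$ and any assignment of a mean $Q^h$ on $\cZ$ to each finite
sequence $h$. It provides finitely additive probabilities $\bP_h$ on the Borel sets
of $\cZ^{\mathbb N}$, carried by the plays that extend $h$, such that
\begin{equation}\label{eq:PS}
  \bP_h(\cE)=\int\bP_{hx}(\cE)\,Q^h(dx),\qquad
  \bP_h(\cE)=\sup\{\bP_h(C):C\subset\cE\text{ closed}\}.
\end{equation}
For us, $Q^h=Q_\Lambda$ with $\Lambda$ the last list in $h$. We write $\bP$ for
$\bP_\emptyset$.

Let $U_k$ be the union of the windows in $\Lambda_k$. A play is \emph{good} if the
following hold for all $k\ge1$:
\begin{itemize}
\item[(a)] The tasks in $\Lambda_k$ have first entry $k+1$ and disjoint windows of
  length at most $2^{-k}$. Moreover, $U_k\subset U_{k-1}$ and
  $|U_{k-1}\setminus U_k|\le2\eps_k$.
\item[(b)] $v(J_k)\le4^{-k}$ and
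  $\sup_t\big|c_k(t)-(-1)^k\gamma_k|U_{k-1}\cap(0,t]|\big|\le2^{3-k}$.
\end{itemize}

\begin{lemma}\label{le:good}
The set $\cG$ of good plays is closed and $\bP(\cG)=1$.
\end{lemma}

\begin{proof}
Closedness is clear. If the conditions hold up to $k-1$, they hold for $k$ a.s.\
under $Q_{\Lambda_{k-1}}$. Indeed, (a) follows from $N\ge2$ and the weak law of
large numbers. Condition~(b) follows from the definition of $\cK^0_{k,w}$: the
windows to the left of $t$ contribute a negligible error, and a window $w$
containing $t$ contributes at most $3|w|\le6\cdot2^{-k}$.

If $\bP(\cG)<1$, there is a closed set $C$, disjoint from $\cG$, with $\bP(C)>0$.
By~\eqref{eq:PS}, we can choose moves one after another that satisfy (a) and~(b)
and keep $\bP_h(C)$ positive. The resulting play is good, and it lies in the closed
set $C$. This is a contradiction.
\end{proof}

Consider a good play and put $D(t)=|\bigcap_kU_k\cap(0,t]|$. By (a) and~(b), the
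path $D$ is Lipschitz, $D(1)\ge1/2$, and $(-1)^kc_k=D+O(2^{-k})$ uniformly. Let
$\zeta_k\sim J_k$ be independent and let $\Sigma_n=\sum_{k\le n}(c_k+\zeta_k)$. By
Doob's inequality, $E\sup_t|\zeta_k(t)|\le2^{1-k}$. Therefore the uniform limits
\begin{equation}\label{eq:limits}
  \Sigma^{\rm ev}=\lim_n\Sigma_{2n},\qquad
  \Sigma^{\rm od}=\lim_n\Sigma_{2n+1}=\Sigma^{\rm ev}-D
\end{equation}
exist a.s., and their laws depend continuously on the good play.

\subsection{Simulation by Martingales}

For a move $x=(c,J,\Lambda)$, let $\ell(x)=\delta_c*J$. For a finitely supported
law $\pi$ on $\cZ^2$, let
\[
  \bar\pi=\sum_{x,y}\pi(x,y)\,\ell(x)*\ell(y).
\]
This is the law of the contribution of two moves to the series. The mean
describing two consecutive moves after the list $\Lambda$ is
\[
  Q^{(2)}_\Lambda(f)=\int Q_\Lambda(dx)\int Q_{\Lambda(x)}(dy)\,f(x,y).
\]

\begin{lemma}\label{le:fair}
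For every list $\Lambda$, there is a mean $\rho$ on the finitely supported laws
$\pi$ with $\bar\pi\in\cJ$ such that $v(\bar\pi)$ is negligible and
$Q^{(2)}_\Lambda=\int\pi\,\rho(d\pi)$.
\end{lemma}

\begin{proof}
For means $\alpha$ on $\cZ$ and $\mu$ on $\cZ^2$, define
\[
  \alpha[\mu](f)=\int\alpha(dx)\int\mu(dx',dy')\int Q_{\Lambda(x)}(dy)\,f(xx',y'y).
\]
This is affine and continuous in $\alpha$, and
$Q^{(2)}_\Lambda=Q_\Lambda[\delta_{(e,e)}]$. Since lists are concatenated in
reverse order, \eqref{eq:absorb} gives $(\alpha\alpha')[\mu]=\alpha[\alpha'[\mu]]$.

We say that $\mu$ has \emph{type} $(t,\theta)$ if $\mu=\int\pi\,d\rho$ for a mean
$\rho$ on triples $(\pi,J,L)$ with the following properties: $J,L\in\cJ$ and
$\bar\pi=J*L$; the paths under $L$ live in $(t,1]$ and $v(L)\le\theta$; and $v(J)$
is negligible. Type $(1,0)$ implies every other type, and we must show that
$Q^{(2)}_\Lambda$ has type $(1,0)$. As $\delta_{(e,e)}$ has this type, it suffices
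to show that $p[\,\cdot\,]$ and $R_\tau[\,\cdot\,]$ preserve it.

\emph{Step 1: $p[\,\cdot\,]$ preserves every type.} Draw $J_-\sim p$, then
$(\pi,J,L)\sim\rho$, then $J_+\sim p$. Replace $\pi$ by its image under
$(x,y)\mapsto(J_-x,yJ_+)$, and $J$ by $J_-*J*J_+$.

\emph{Step 2: Let $\tau=(k+1,(s,t],r)$ and $\eps=\eps_k$. If $\mu$ has type
$(t,\theta)$, then $T_\tau[\mu]$ has type $(s,\theta+20(t-s)^2/\eps)$.} Let $\rho$
represent $\mu$, and let $q\in\cN$ be its $J$-marginal. Draw, in this order,
\begin{gather*}
  J_-\sim p,\qquad(\pi^0,J^0,L^0)\sim\rho,\qquad z=(c,J,\Lambda')\sim R_\tau,\\
  (\pi^1,J^1,L^1)\sim\rho,\qquad J_+\sim p .
\end{gather*}
Almost surely, $c$ lives in $(s,t]$ and $\|c\|\le2(t-s)$. Let
$\pi=(1-\eps)\pi'+\eps\pi''$, where
\begin{align*}
  \pi'&\text{ is the law of }\big(J_-\tau x',\ y'zJ^1J_+\big)
     &&\text{for }(x',y')\sim\pi^0,\\
  \pi''&\text{ is the law of }\big(J_-J^0(\hat c,J)x',\ y'J_+\big)
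     &&\text{for }(\hat c,(x',y'))\sim\kappa_\eps(c)\otimes\pi^1 .
\end{align*}
In $\pi'$, the factor $zJ^1J_+$ is drawn after $(x',y')$, and its mean is
$R_\tau qp=Q_{(\tau)}$. Hence $\pi'$ averages to $(p\delta_\tau)[\mu]$. In $\pi''$,
the factor $J_-J^0(\hat c,J)$ is drawn before $(x',y')$. As $(c,J)\sim prp$, its
mean is $pq\,p\hat rp=p\hat rp$. Since $J_+\sim Q_\emptyset$, the law $\pi''$
averages to $(p\hat rp)[\mu]$. Thus $\pi$ averages to $T_\tau[\mu]$.

Using $\bar\pi^i=J^i*L^i$, we find that
\begin{gather*}
  \bar\pi=(J_-*J^0*J*J^1*J_+)*L,\\
  L=(1-\eps)\,\delta_c*L^0+\eps\,\kappa_\eps(c)*L^1 .
\end{gather*}
The first factor has negligible $v$. Under $L$, we run the martingale of
Lemma~\ref{le:hedge} during $(s,t]$ and then, depending on its outcome, $L^0$ or
$L^1$ during $(t,1]$. Hence $L\in\cJ$ and $v(L)\le\theta+20(t-s)^2/\eps$.

\emph{Step 3.} Let $\mu$ have type $(1,0)$ and let $\tau=(k,w,r)$. Given a plan,
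apply Step~1 and then Step~2 to $\tau_N,\dots,\tau_1$ in turn. This shows that
$(T_{\tau_1}\cdots T_{\tau_N}p)[\mu]$ has type $(0,20/(N\eps_k))$. In its
representation, replace $(J,L)$ by $(J*L,\delta_0)$, and take the limit of the
representing means along $u_\tau$. Since $N\to\infty$, the function $v(J*L)$ is
negligible in the limit. By continuity in the left factor,
$((\lim_{u_\tau}T_{\tau_1}\cdots T_{\tau_N})p)[\mu]$ has type $(1,0)$. By Step~1,
so does $R_\tau[\mu]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noBorel}]
Suppose that $I$ exists, and let $W$ be a Brownian motion independent of everything
else. If $\xi_j$ are independent with laws $\bar J_j\in\cJ$ and
$v(\bar J_j)\le4^{-j}$ for all large $j$, then the law of $W+\sum_j\xi_j$ belongs
to $\cP$. The integral of $\1_\Q$ is then $\sum_j\xi_j$, and so
\begin{equation}\label{eq:I}
  I\Big(W+\sum\nolimits_j\xi_j\Big)=\sum\nolimits_j\xi_j(1)\quad\text{a.s.}
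\end{equation}
Let $\cE^{\rm ev}$ be the set of good plays for which
$I(W+\Sigma^{\rm ev})=\Sigma^{\rm ev}(1)$ a.s., and define $\cE^{\rm od}$
likewise. Both sets are Borel, because the laws in~\eqref{eq:limits} depend
continuously on the play. They are also disjoint. Indeed, for a play in
$\cE^{\rm ev}$, the Cameron--Martin theorem gives
\[
  I(W+\Sigma^{\rm od})=I(W-D+\Sigma^{\rm ev})=\Sigma^{\rm ev}(1)
  \neq\Sigma^{\rm od}(1)\quad\text{a.s.}
\]
We obtain a contradiction by showing that both sets have probability one.
By~\eqref{eq:PS} and Lemma~\ref{le:good}, it is enough to show that they meet every
closed set $C\subset\cG$ with $\bP(C)>0$.

Put $f(h)=\bP_h(C)$. We construct a countably additive law $\Pi$ on the plays, two
moves at a time. Suppose that the first $2j-2$ moves have been defined and take
finitely many values $h_1,\dots,h_m$. Let $\Lambda^i$ be the last list of $h_i$,
and let $\rho_i$ be the mean given by Lemma~\ref{le:fair} for $\Lambda^i$. Draw, in
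this order,
\[
  J_-\sim p,\qquad \pi^1\sim\rho_1,\ \dots,\ \pi^m\sim\rho_m,\qquad J_+\sim p .
\]
Let $\chi^i$ be the image of $\pi^i$ under
\[
  (x,y)\mapsto\big(J_-\bar\pi^1\cdots\bar\pi^{i-1}x,\
                   y\,\bar\pi^{i+1}\cdots\bar\pi^mJ_+\big).
\]
By~\eqref{eq:absorb}, $\chi^i$ averages to $Q^{(2)}_{\Lambda^i}$. The law
\[
  \bar J_j:=\bar\chi^i=J_-*\bar\pi^1*\dots*\bar\pi^m*J_+\in\cJ
\]
does not depend on $i$, and $v(\bar J_j)$ is negligible. By~\eqref{eq:PS}, there
is therefore an outcome of the draw for which $v(\bar J_j)\le4^{-j}$ and
\[
  \sum_i\Pi(h_i)\int f(h_i,x,y)\,\chi^i(dx,dy)
  \ge\sum_i\Pi(h_i)f(h_i)-2^{-j-1}\bP(C).
\]
We fix this outcome and take $\chi^i$ as the conditional law of the next two moves
given $h_i$. This completes the construction of $\Pi$.

We have $E^\Pi f(x_1,\dots,x_{2j})\ge\bP(C)/2$ for all $j$. Now $f\le1$, and
$f(h)=0$ unless $h$ extends to a play in $C$. As $C$ is closed, it follows that
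$\Pi(C)\ge\bP(C)/2>0$.

Sample a play from $\Pi$ and then, independently given the play, $\zeta_k\sim J_k$.
Given $(x_k,\zeta_k)_{k\le2j-2}$, the increment $\xi_j=\Sigma_{2j}-\Sigma_{2j-2}$
has the fixed law $\bar J_j$. Hence the $\xi_j$ are independent and
\eqref{eq:I} applies. By Fubini's theorem, $\Pi$-almost every good play belongs to
$\cE^{\rm ev}$. Thus $C$ meets $\cE^{\rm ev}$.

For $\cE^{\rm od}$, fix a first move $x_1$ with $f(x_1)>0$ and carry out the same
construction from there, with $f(x_1)$ in place of $\bP(C)$. The increments
$\Sigma_{2j+1}-\Sigma_{2j-1}$ are then independent martingales as above. The
additional independent summand $\Sigma_1=c_1+\zeta_1$ has a law that is absolutely
continuous with respect to
$\frac12(\delta_{c_1}+\kappa_{1/2}(c_1))*J_1\in\cJ$. Hence \eqref{eq:I} still
applies, and $C$ meets $\cE^{\rm od}$.
\end{proof}

\begin{remark}\label{rk:end}
(i) If medial limits exist, neither \eqref{eq:dom} nor Assumption~\ref{ass} is
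needed to aggregate the integral in the $\cP$-universally augmented filtration
of~\cite{Nu}. In that filtration, \cite[Lemma~2.5]{Nu} states the following: if
adapted c\`adl\`ag processes converge in measure at each time, under each $P$, to
a c\`adl\`ag process $Y^P$, then one adapted c\`adl\`ag process is a version of
every $Y^P$. By dominated convergence, this statement can replace
Lemma~\ref{le:key} in the first paragraph of the proof of Theorem~\ref{th:main}.

(ii) Passing to $-X$, one may impose Assumption~\ref{ass} on the positive jumps
instead. Thus a counterexample such as Theorem~\ref{th:noBorel} needs small jumps
of both signs.

(iii) One question remains open. In the setting of Theorem~\ref{th:noBorel}, no
Borel aggregator exists, while a universally measurable one exists under the
Continuum Hypothesis. We do not know whether the latter can be obtained in ZFC.
\end{remark}

\end{document}
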